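\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{From falling strings to stopping distances:\\ a bound for all initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Key words:} jet quenching, gauge-string duality, classical strings

\begin{abstract}
We prove that no classical string dual to a light quark of large energy $E$ travels farther through the ${\cal N}=4$ plasma than $1.059\,(E/\sqrt\lambda T)^{1/3}/T$, whatever its initial state. We also construct strings that travel strictly farther than the optimum proposed by Ficnar and Gubser, whose coefficient is $0.990$. The maximal stopping distance is thereby fixed to within seven percent.
\end{abstract}

\section{Introduction}
\label{INTRO}

An energetic parton crossing a quark-gluon plasma loses energy and eventually thermalizes. The distance it covers is one of the simplest measures of the opacity of the medium. At strong coupling the gauge-string duality \cite{duality} turns the calculation of this distance into classical mechanics. The plasma of ${\cal N}=4$ super-Yang-Mills theory becomes a black brane, the parton becomes a string, and thermalization becomes a fall through the horizon.

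The main result on light partons in the review of Gubser and Karch \cite{GK} is that the largest stopping distance at energy $E$ behaves as
\begin{equation}\label{Scaling}
 \Delta x_{\rm max}\approx \frac{C}{T}\left(\frac{E}{\sqrt\lambda\,T}\right)^{1/3},
\end{equation}
where $T$ is the temperature and $\lambda$ is the 't~Hooft coupling. This law was estimated in \cite{GGPR} from null geodesics and doubled trailing strings. The same power of $E$ arises for supergravity excitations \cite{HIM,AV}. In \cite{CJKY} it was derived for nearly null strings, excluding data with structure on short scales, and a numerical scan of a two-parameter family gave $C=0.526$. The nearly null regime was developed further in \cite{CR}.

The coefficient depends on which strings are allowed. Ficnar and Gubser \cite{FG} raised it to $0.624$ by placing finite momentum at the endpoint. They then posed the unrestricted problem. A string of energy $E$ lies in $x\le0$ and is attached to the horizon, and is otherwise arbitrary: how far can it get in the positive $x$ direction? They argued that the best choice puts all the energy in an endpoint that rises from the horizon along a null geodesic. This ``shooting string'' gives $C=0.990$, and such strings have been used in phenomenology \cite{FGG}.

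All of these works study particular families of solutions. To our knowledge it has not been shown that {\it every} string obeys a bound like (\ref{Scaling}), with any coefficient. One might worry that a string could stay aloft by throwing part of itself downward, or draw on energy stored just outside the horizon.

We obtain two results on the unrestricted problem. The first is a bound for all initial data in the exact black brane geometry. Put $\hat x=\pi T\Delta x$ and $\E=2E/(\sqrt\lambda\,T)$. If $\E\ge19$, every quark of energy at most $E$ satisfies
\begin{equation}\label{Upper}
 \hat x\le 2.64\,\E^{1/3}+12\,\hat x^{1/3}+11 .
\end{equation}
The second result is that the shooting string is not optimal. Let $\Delta x_{\rm max}(E)$ be the supremum over all quarks of energy at most $E$, and let $C_-$ and $C_+$ be the lower and upper limits of $T\Delta x_{\rm max}\,(E/\sqrt\lambda T)^{-1/3}$ as $E\to\infty$. Then
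\begin{equation}\label{Main}
 C_{\rm shoot}=0.990\ldots\;<\;C_-\;\le\;C_+\;<\;1.059 .
\end{equation}
For gluons, both ends of this range are divided by $2^{1/3}$. We do not find the exact coefficient, and the first inequality in (\ref{Main}), although strict, comes without a numerical value for the gap.

Section~\ref{BASICS} sets up the equations and says precisely which strings are covered. In section~\ref{PAST} we derive an exact identity for the past of a point on the worldsheet. Section~\ref{UPPER} uses it to prove (\ref{Upper}). In section~\ref{LOWER} we construct strings that outrun the shooting string, and section~\ref{CONCLUDE} contains some closing comments.

\section{The basics of falling strings}
\label{BASICS}

\subsection{Energy as a coordinate}

We set the $AdS$ radius to one, and measure lengths in units of $1/\pi T$ and energies in units of $\sqrt\lambda\,T/2$. The string tension is then one. The metric of $AdS_5$-Schwarzschild times $S^5$ is
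\begin{equation}\label{Metric}
 ds^2=N^2(-dt^2+d\ell^2),\qquad
 d\ell^2=dr^2+\frac{d\vec x^{\,2}}{f}+F^2d\Omega_5^2 ,
\end{equation}
where
\begin{equation}
 f=1-z^4,\qquad dr=\frac{dz}{f},\qquad N=\frac1F=\frac{\sqrt f}{z}.
\end{equation}
The boundary is at $z=0$ and the horizon is at $z=1$, where $r=\infty$. We write $x$ for $x^1$. Norms and covariant derivatives always refer to the optical metric $d\ell^2$.

In null coordinates $\xi^\pm$ on the worldsheet, energy conservation says that $d\sigma=N^2(\partial_+t\,d\xi^+-\partial_-t\,d\xi^-)$ is closed. Since $\partial_\pm t>0$, the pair $(t,\sigma)$ is a good coordinate system outside the horizon, even at cusps. The length of a $\sigma$ interval is the energy it carries. This gauge is a static analog of light-cone gauge, for which see \cite{MTT}.

Let $X(t,\sigma)$ be the spatial position of the string, and define $v=\partial_tX$ and $w=N^2\partial_\sigma X$. The constraints and the equations of motion are
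\begin{equation}\label{EOM}
 |v|^2+|w|^2=1,\qquad v\cdot w=0,\qquad
 \nabla_tv-\nabla_\sigma(N^2w)=2|w|^2\,\frac{\nabla F}{F}.
\end{equation}
The characteristics, or null curves of the worldsheet, obey $d\sigma/dt=\pm N^2$. We take $X$ to be piecewise $C^2$, with kinks only along characteristics. An interval on which $w=0$ is a point carrying finite momentum, so the strings of \cite{FG} are included.

\subsection{Quarks, gluons and shooting strings}
\label{PARTONS}

We will prove (\ref{Upper}), with $\hat x$ replaced by any positive value of $x$ that the string attains at $t\ge0$, under three assumptions:
\begin{enumerate}
\item The string occupies a fixed $\sigma$ interval of length at most $2\E$, where $\E\ge19$.
\item At $t=0$ it lies in $x\le0$.
\item Each end of the interval either runs into the horizon, meaning that $z(0,\sigma)\to1$ there, or stays in $x\le0$ for all $t\ge0$.
\end{enumerate}
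The string may move in all nine spatial directions. Something like the third assumption is needed, because a string collapsed to a point can follow a null geodesic arbitrarily far at fixed energy.

A gluon is a string with both ends at the horizon \cite{GGPR}, so it qualifies directly. A quark has one end at the horizon and the other on a D7-brane wrapping an equatorial $S^3$ \cite{KK}. Reflection through that endpoint turns a quark of energy $\E$ into a string of energy $2\E$ with both ends at the horizon. The back-to-back pairs of \cite{CJKY} also qualify. Their midpoint stays at $x=0$ and no energy flows through it, so we may keep one half and reflect it in the same way.

In a shooting string, the endpoint follows a null geodesic with turning point $z_*$, so that $|dx/dz|=(z^4-z_*^4)^{-1/2}$. It gives up energy at the rate $N^2$, and runs out just as it returns to the horizon. For $z_*\ll1$ the full arc has $\hat x=2K/z_*$ and $\E=2M/z_*^3$, where
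\begin{equation}\label{KM}
 K=\int_0^1\frac{du}{\sqrt{1-u^4}}=1.31103,\qquad
 M=\int_0^1\frac{u^2\,du}{\sqrt{1-u^4}}=\frac{\pi}{4K}=0.59907 .
\end{equation}
Thus $\hat x/\E^{1/3}=2K/(2M)^{1/3}=2.4687$. Multiplying by $2^{1/3}/\pi$ gives $C_{\rm shoot}=0.990$. The same factor converts the $2.64$ of (\ref{Upper}) into $1.0588$, so (\ref{Upper}) implies the last inequality in (\ref{Main}).

\section{The past of a point on the worldsheet}
\label{PAST}

Worldsheet null curves were used in \cite{GGPR} to show that certain strings go far. We use them for the opposite purpose. The plan is to average the equation of motion over the past of a point, and to show that the average approaches the horizon in a bounded time as we go backward. Averaging and convexity are a classical route to blow-up theorems for nonlinear waves \cite{Glassey}. What is particular to our problem is a choice of average for which all boundary terms cancel.

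\subsection{An exact identity}

Fix a point $P$ on the worldsheet. Let $s=t_P-t$ be time measured backward from it, and let a prime denote $d/ds$. The past of $P$ meets each time slice in an interval $\Sigma_s=[\sigma_L,\sigma_R]$, with $\sigma_R'=N_R^2$ and $\sigma_L'=-N_L^2$. Calling its length $2m$, we have
\begin{equation}\label{Mass}
 m'=\tfrac12(N_L^2+N_R^2),\qquad m(0)=0,\qquad m\le\E .
\end{equation}
Every point of $\Sigma_s$ is joined to $P$ by a causal curve. Along such a curve
\begin{equation}\label{Causal}
 |r'|\le1,\qquad |x'|\le\sqrt f\le\min(1,N).
\end{equation}
In particular $\Sigma_s$ never reaches an end that runs into the horizon.

For any function $H$ on space, (\ref{EOM}) gives
\begin{equation}\label{Wave}
\begin{split}
 \partial_t^2H-\partial_\sigma(N^4\partial_\sigma H)&=G[H],\\
 G[H]&\equiv\nabla^2H(v,v)-\nabla^2H(w,w)+2|w|^2\,\frac{\nabla H\cdot\nabla F}{F},
\end{split}
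\end{equation}
where $\nabla^2H$ is the Hessian. Kinks contribute no delta functions, because they move along characteristics. Let $Y=\frac12\int_{\Sigma_s}H\,d\sigma$. Then
\begin{equation}\label{FirstDer}
 Y'=\frac12\int_{\Sigma_s}\partial_sH\,d\sigma+\frac12\sum_{L,R}N^2H .
\end{equation}
Differentiate again and use (\ref{Wave}). At each side, the flux $\pm N^4\partial_\sigma H$ combines with $N^2\partial_sH$ to give $N^2H'$, where $H'$ is the derivative along that side. Since $N^2H'+(N^2H)'=2N(NH)'$, we find
\begin{equation}\label{Identity}
 Y''=\frac12\int_{\Sigma_s}G[H]\,d\sigma+\sum_{L,R}N\,(NH)' .
\end{equation}
For $H=F=1/N$ the last term vanishes. So the quantity to study is
\begin{equation}\label{ZDef}
 Z=\frac12\int_{\Sigma_s}F\,d\sigma,\qquad
 Z''=\frac12\int_{\Sigma_s}G[F]\,d\sigma,\qquad Z(0)=0,\quad Z'(0)=N_P .
\end{equation}
Large $Z/m$ means that some of the energy is close to the horizon.

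\subsection{Gravity and tension}

From $\partial_rF=(1+z^4)/\sqrt f$ one finds that $\nabla^2F/F$ is diagonal. Its eigenvalues are $A$ along $\vec x$, $A+4z^2f$ along $r$, and $B$ along the sphere, where
\begin{equation}
 A=2z^2(1+z^4),\qquad B=\frac{|\nabla F|^2}{F^2}=\frac{(1+z^4)^2}{z^2},\qquad B-A=\frac{1-z^8}{z^2}.
\end{equation}
Using $|v|^2=1-|w|^2$, and then $|w|^2\ge w_r^2+|w_\Omega|^2$, we obtain
\begin{equation}
\begin{split}
 \frac{G[F]}{F}&=A+2(B-A)|w|^2+4z^2f\,(v_r^2-w_r^2)+(B-A)\left(|v_\Omega|^2-|w_\Omega|^2\right)\\
 &\ge A+\frac{2f^2}{z^2}\,w_r^2 .
\end{split}
\end{equation}
Now $w_r=\partial_\sigma z/z^2$. Hence
\begin{equation}\label{Force}
 G[F]\ge AF+\frac89(\partial_\sigma j)^2,\qquad
 j(z)\equiv z^{-3/2}+\frac32\int_0^z\frac{1-f(\zeta)^{3/4}}{\zeta^{5/2}}\,d\zeta .
\end{equation}
The first term is the pull of gravity and the second is the pull of tension. Both are non-negative, so $Z$ is convex and increasing. We need three more quantitative consequences.

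First, $4-A\le5f$, so $AF\ge4F-5$. This gives
\begin{equation}\label{IneqA}
 Z''\ge4Z-5m .
\end{equation}

Second, let $0<\kappa\le1/2$. We have $AF-6\kappa^2F\ge(2z^3-6\kappa^2z)/\sqrt f$. The numerator is at least $-4\kappa^3$. It is negative only for $z^2<3\kappa^2$, and there $f^{-1/2}\le(1-9\kappa^4)^{-1/2}\le1+9\kappa^4$. Therefore
\begin{equation}\label{IneqB}
 Z''\ge6\kappa^2Z-(4\kappa^3+36\kappa^7)\,\E .
\end{equation}

The third inequality expresses a trade-off. By (\ref{Mass}), little energy is used only when the sides of $\Sigma_s$ are low, meaning at small $N$. But then either the middle is also low and gravity is strong, or the middle is high and tension is strong.

To make this precise, note that $0\le1-f^{3/4}\le z^4$, so $z^{-3/2}\le j\le z^{-3/2}(1+\frac35z^4)$. Since $(1+\frac35z^4)^{4/3}\le1+z^4$ for $z\le1$, it follows that
\begin{equation}\label{JBounds}
 AF\ge2z^3\ge\frac{2}{j^2},\qquad j^{4/3}\le N^2+2 .
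\end{equation}
Let $\bar j$ be the mean of $j$ over $\Sigma_s$, let $j_e=\frac12(j_L+j_R)$, and let $\sigma_c$ be the center of $\Sigma_s$. Integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}
 (j_e-\bar j)^2=\left[\frac1{2m}\int(\sigma-\sigma_c)\,\partial_\sigma j\,d\sigma\right]^2
 \le\frac m6\int(\partial_\sigma j)^2d\sigma .
\end{equation}
Put $g=\bar j/\sqrt m$ and $b=j_e/\sqrt m$. Applying Jensen's inequality to $j^{-2}$ and to $j^{4/3}$, we arrive at
\begin{equation}\label{GB}
 Z''\ge\frac2{g^2}+\frac83(g-b)^2,\qquad b^{4/3}\le\frac{m'+2}{m^{2/3}} .
\end{equation}
For any $k>0$, the inequality between arithmetic and geometric means and completion of a square give
\begin{equation}
\begin{gathered}
 \frac2{g^2}\ge6k-4k^{3/2}g,\qquad 4k^{3/2}b\le3k^{5/3}b^{4/3}+k,\\
 \frac83(g-b)^2-4k^{3/2}(g-b)\ge-\frac32k^3 .
\end{gathered}
\end{equation}
Combining these with (\ref{GB}) yields
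\begin{equation}\label{IneqC}
 Z''\ge5k-\frac32k^3-k^{5/3}\left[9\,(m^{1/3})'+6\,m^{-2/3}\right].
\end{equation}

\section{An upper bound on the stopping distance}
\label{UPPER}

A string may spend an arbitrarily long time near the horizon, both at the end of its history and at the beginning. We first show that neither stage helps it to travel. Then we bound the flight in between.

\subsection{The final plunge}

If $N_P\ge1$, set $s_0=0$. Otherwise define $s_0$ by $N_Pe^{2s_0}=1$. In both cases put $y=s-s_0$. We claim that for $y\ge0$
\begin{equation}\label{Plunge}
 |x-x_P|\le y+\tfrac12\ \ \hbox{on }\Sigma_s,\qquad\quad Z\ge y/8 .
\end{equation}

When $N_P\ge1$ this follows at once from (\ref{Causal}), (\ref{ZDef}) and convexity. So let $N_P<1$. Where $N\le1$ we have $z^2>0.61$, and hence $A>1$ and $|\partial_r\log N|=(1+z^4)/z\le2$. By (\ref{Causal}), $N\le N_Pe^{2s}$ on $\Sigma_s$ for $s\le s_0$. The displacement in $x$ during this time is at most $\int_0^{s_0}N_Pe^{2s}ds\le\frac12$, which proves the first claim.

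For $s\le s_0$ we also have $m\le\frac14N_P^2e^{4s}$. Define
\begin{equation}
 R=Z'+2Z .
\end{equation}
By (\ref{IneqA}), $(e^{-2s}R)'\ge-5me^{-2s}$, and integration gives $R(s_0)\ge1-\frac58$. Since $A>1$, we have $Z''\ge Z$, and so $Z'\ge Z$ up to $s_0$. Thus $Z'(s_0)\ge R(s_0)/3\ge\frac18$, and the second claim follows from convexity.

We can now remove the singular term from (\ref{IneqC}). For all $y>0$ and $k>0$,
\begin{equation}\label{IneqD}
 Z''\ge5k-\frac32k^3-k^{5/3}\left[9\,(m^{1/3})'+45\,y^{-2/3}\right].
\end{equation}
If $m\ge y/20$, this follows from (\ref{IneqC}), because $6\cdot20^{2/3}<45$. If $m<y/20$, then (\ref{IneqA}) and (\ref{Plunge}) give $Z''\ge y/4$. That is enough: $y/4\ge5k$ when $y\ge20k$, and the right side of (\ref{IneqD}) is negative when $y<20k$.

\subsection{Energy stored near the horizon}
\label{ANCHOR}

Next we show that no slice $\Sigma_{s_*}$ lying in $x>5$ can have
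\begin{equation}\label{Forbidden}
 R(s_*)>5\E .
\end{equation}
Physically, such a slice contains string that has just risen from the horizon, and that string cannot have come from far away.

Choose a $C^2$ function $\Phi(x)$ with values in $[0,1]$, equal to $0$ for $x\le1$ and to $1$ for $x\ge5$, such that $|\Phi_x|+|\Phi_{xx}|\le1$. Quintic interpolation will do. Take $H=F\Phi$ in (\ref{Identity}). From $\nabla^2x=-4z^3dr\,dx$ and $\partial_rF-2z^3F=\sqrt f$ one finds
\begin{equation}
 \nabla^2(F\Phi)-\Phi\,\nabla^2F=2\sqrt f\,\Phi_x\,dr\,dx+F\,\Phi_{xx}\,dx^2 .
\end{equation}
In the optical metric this quadratic form has norm at most $f|\Phi_x|+z\sqrt f\,|\Phi_{xx}|\le1$. Also $\nabla\Phi\cdot\nabla F=0$. Hence $G[F\Phi]\ge\Phi\,G[F]-1\ge4F\Phi-6$. The boundary term in (\ref{Identity}) is $\sum N\Phi_xx'$, which is at least $-2m'$ by (\ref{Mass}) and (\ref{Causal}). So
\begin{equation}\label{YIneq}
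 Y''\ge4Y-6m-2m' .
\end{equation}
If a side of $\Sigma_s$ reaches an end of the string that stays in $x\le0$, we hold it at that end from then on. Since $\Phi$ vanishes nearby, that side contributes no boundary term, and (\ref{YIneq}) remains true.

At $s_*$ we have $Y'+2Y=R(s_*)$. Integrating (\ref{YIneq}) with $m\le\E$ gives
\begin{equation}
 e^{-2(s-s_*)}(Y'+2Y)\ge R(s_*)-3\E-2\E
\end{equation}
all the way back to $t=0$. There the string lies in $x\le0$, so $Y=Y'=0$. This rules out (\ref{Forbidden}).

\subsection{The flight}

Suppose that a point $P$ with $x_P>0$ violates (\ref{Upper}). Set $D=x_P-4$. Then
\begin{equation}\label{Excess}
 \Delta\equiv D-2.64\,\E^{1/3}>12D^{1/3}+7 .
\end{equation}
By (\ref{Plunge}), the slices with $y\le D-2$ lie in $x>5$. So they reach neither the initial time nor an end of the string, and all our inequalities apply to them. We will show that the last of these slices satisfies (\ref{Forbidden}).

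Let $\rho=D-y$, which decreases from $D$ to $2$. Let $\rho_1=\frac34\E^{1/3}$, which exceeds $2$ because $\E\ge19$. Define
\begin{equation}
 \psi(\rho)=\begin{cases}\rho^3,&\rho\le\rho_1,\\ \rho_1^2(3\rho-2\rho_1),&\rho\ge\rho_1,\end{cases}
 \qquad W=\psi Z'+\psi_\rho Z .
\end{equation}
Then $W'=\psi Z''-\psi_{\rho\rho}Z$, and $W\ge0$ at $\rho=D$.

For $\rho\ge\rho_1$, write $\psi=\rho_1^3\theta^5$ and choose $k=\theta^{-3}$ in (\ref{IneqD}). This gives
\begin{equation}\label{StageOne}
 W'\ge\rho_1^3\left[5\theta^2-\tfrac32\theta^{-4}-9\,(m^{1/3})'-45\,y^{-2/3}\right].
\end{equation}
At $\rho=2.64\,\E^{1/3}$ we have $\theta=\Theta$, where $\Theta^5=8.56$, so $1.536<\Theta<1.537$. Since $d\rho=\frac53\rho_1\theta^4d\theta$,
\begin{equation}
 \int_{\rho_1}^{2.64\,\E^{1/3}}\left(5\theta^2-\tfrac32\theta^{-4}\right)d\rho
 =\rho_1\left[\tfrac{25}{21}(\Theta^7-1)-\tfrac52(\Theta-1)\right]>21.5\,\rho_1 .
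\end{equation}
Here we used $\Theta^7=8.56\,\Theta^2>20.195$. On the remaining interval, of length $\Delta$, the integrand exceeds $11.5$. The last two terms in the bracket of (\ref{StageOne}) subtract at most $9\E^{1/3}=12\rho_1$ and $135D^{1/3}$. With (\ref{Excess}) and $\rho_1^3=\frac{27}{64}\E$, we conclude that
\begin{equation}\label{Wone}
 W\big|_{\rho=\rho_1}>9.5\,\rho_1^4+80\,\rho_1^3>4\E\rho_1+33.75\,\E .
\end{equation}

For $2\le\rho\le\rho_1$, choose $\kappa=1/\rho$ in (\ref{IneqB}). This gives
\begin{equation}
 W'=\rho^3Z''-6\rho Z\ge-(4+36\rho^{-4})\,\E .
\end{equation}
So $W$ drops by at most $\left[4(\rho_1-2)+\frac32\right]\E$, and at $\rho=2$
\begin{equation}
 8R\ge8Z'+12Z=W>40\,\E .
\end{equation}
This is the inequality (\ref{Forbidden}), which we showed to be impossible. The bound (\ref{Upper}) is proved.

\section{Beyond the shooting string}
\label{LOWER}

In a shooting string all the energy follows a single arc. Suppose instead that the energy farther from the endpoint follows slightly lower arcs. Tension then pulls the endpoint down, which shortens its flight. But the characteristic that ends at the landing point now runs at smaller $N$, so less energy is needed. Both effects are of first order, and we will show that the second one wins.

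\subsection{The high-energy limit}

Consider motion in the $(r,x)$ plane. The vectors $v\pm w$ have unit length, so we may write their orthonormal components as $(\sin\theta_\pm,\cos\theta_\pm)$. With $D_\pm=\partial_t\pm N^2\partial_\sigma$, the equations (\ref{EOM}) become
\begin{equation}\label{Planar}
\begin{gathered}
 D_\pm z=f\sin\theta_\pm,\qquad D_\pm x=\sqrt f\cos\theta_\pm,\\
 D_\mp\theta_\pm=2z^3\cos\theta_\mp+\frac{1+z^4}{z}\,(\cos\theta_\pm-\cos\theta_\mp).
\end{gathered}
\end{equation}
Now rescale:
\begin{equation}\label{Rescale}
 z=\frac{\varepsilon}{u},\qquad t=\frac{\tau}{\varepsilon},\qquad
 \sigma=\frac{\tilde\sigma}{\varepsilon^3},\qquad\theta_\pm=\varepsilon^2\vartheta_\pm .
\end{equation}
The resulting hyperbolic system for $(u,\vartheta_+,\vartheta_-)$ depends smoothly on $\varepsilon^4$ where $u>0$. At $\varepsilon=0$, the $\vartheta_\pm$ can be eliminated. Dropping the tilde and using a dot for $\partial_\tau$, we obtain
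\begin{equation}\label{Limit}
 \ddot u=\frac{2(\dot u^2-1)}{u}+u^4\,\partial_\sigma^2u ,
\end{equation}
with characteristics $\dot\sigma=\pm u^2$. In this limit $x$ advances at unit speed, and the horizon is at $u=0$. Quarks are solutions that are even in $\sigma$, with the endpoint at $\sigma=0$.

The apparent singularity at $u=0$ disappears in terms of $\omega=\dot u$ and $h=(1-\omega^2)/u^4$:
\begin{equation}\label{Regular}
 \dot u=\omega,\qquad\dot\omega=-2hu^3+u^4\partial_\sigma^2u,\qquad\dot h=-2\omega\,\partial_\sigma^2u .
\end{equation}
This system conserves $\omega^2+hu^4$. The shooting string is the solution with $h=1$ and $u=\mathrm{sl}\,\tau$, the lemniscatic sine, which is positive for $0<\tau<2K$.

\subsection{A tilted family of strings}

We solve (\ref{Regular}) with the data
\begin{equation}\label{Data}
 u=0,\qquad\omega=1,\qquad h=1+\delta\,\sigma^2\qquad\hbox{at }\tau=0,
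\end{equation}
where $\delta=e^2$ is small and positive.

To see that a solution exists, put $\xi=e\sigma$ and $n=\partial_\sigma u$. The vector $U=(u,\omega,h,n)$ obeys a polynomial system $\dot U=a(U)+e\,b(U)\,\partial_\xi U$, with data $(0,1,1+\xi^2,0)$. The flow of $a$ is holomorphic near $(0,1,1,0)$ for $0\le\tau\le3$. Writing $U$ as the image of $V$ under this flow, we get
\begin{equation}
 \dot V=e\,\tilde b(\tau,V)\,\partial_\xi V,
\end{equation}
with $\tilde b$ bounded, smooth in $\tau$ and holomorphic in $V$. For such a system with holomorphic data, the Cauchy-Kovalevskaya theorem in the form of \cite{CK} gives a unique solution that is holomorphic in $(\xi,e)$ near the origin, for as long as $|e|\tau$ is below a fixed constant. For small $e$ it therefore exists up to $\tau=3>2K$.

By uniqueness, $u$ is even in both $\xi$ and $e$. So for $|\sigma|\le2$ it is analytic in $\delta$, and
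\begin{equation}\label{Expand}
 u(\tau,\sigma)=\mathrm{sl}\,\tau+\delta\left[\sigma^2\varphi(\tau)+\chi(\tau)\right]+O(\delta^2).
\end{equation}

Let $D(\delta)$ be the time near $2K$ at which $u(\tau,0)$ vanishes. Follow the two characteristics backward from that point, and let $\pm\E(\delta)$ be their positions at $\tau=0$. They bound a curved triangle, on which $\tau\le D-|\sigma|/2$. The zero of $u$ near $2K$ is simple and lies at $\tau=D+O(\delta\sigma^2)$. Hence, for small $\delta$, $u$ is positive on the whole triangle except for its base and its apex. The figure of merit is $D/\E^{1/3}$, which equals $2K/(2M)^{1/3}$ at $\delta=0$.

\subsection{The first variation}

In this subsection $u=\mathrm{sl}\,\tau$ and $\omega=\dot u$, and integrals without limits run over $[0,2K]$. Differentiating $h^{-1/4}\,\mathrm{sl}(h^{1/4}\tau)$ with respect to $h$ gives
\begin{equation}
 \varphi=\tfrac14(\tau\omega-u),\qquad\omega\dot\varphi-\dot\omega\varphi=-\tfrac12u^4 .
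\end{equation}
Write $h=1+\delta(\sigma^2+p)+O(\delta^2)$. The linearization of (\ref{Regular}) then reads $\dot p=-4\omega\varphi$ and $\ddot\chi=-6u^2\chi-2u^3p+2u^4\varphi$. As substitution confirms, its solution is
\begin{equation}\label{Chi}
 \chi=p\,\varphi+q\,\omega,\qquad p=-4\int_0^\tau\omega\varphi,\qquad q=4\int_0^\tau\varphi^2 .
\end{equation}
The unperturbed characteristic is $\sigma=\mu(\tau)\equiv\int_\tau^{2K}u^2$. Since $\omega(2K)=-1$, the derivatives of $D$ and $\E$ at $\delta=0$ are
\begin{equation}
 D_1=\chi(2K),\qquad\E_1=2\int u\,(\mu^2\varphi+\chi)=\int\varphi\,(2u\mu^2+u^3+3\mu\omega).
\end{equation}
In the last step we inserted (\ref{Chi}) and integrated by parts, using $2u\varphi=\frac14\partial_\tau(\tau u^2+3\mu)$ and $2u\omega=\partial_\tau u^2$.

To evaluate these, set $\ell=\tau-K$ and $\nu=M-\mu$. The functions $\ell$, $\nu$ and $\omega$ are odd about $\tau=K$, and $u$ is even. Let $I=\int\ell^2u^2$. Using $\omega^2=1-u^4$ and $\partial_\tau(u\omega)=1-3u^4$, integration by parts gives
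\begin{equation}
\begin{gathered}
 \int u^4=\tfrac23K,\qquad\int\ell^2\omega^2=\tfrac49K^3+\tfrac23M,\qquad\int\nu u\omega=-\tfrac13K,\\
 \int\ell\nu=MK^2-\tfrac12I,\qquad\int\ell\nu u^4=\tfrac13\int\ell\nu-\tfrac16K .
\end{gathered}
\end{equation}
From these one finds $p(2K)=-\frac43K^2$, $q(2K)=\frac49K^3+\frac76M$, and
\begin{equation}
\begin{gathered}
 \int\varphi u\mu^2=-M^3+\frac{MK^2}{12}+\frac{K+I}{24},\qquad\int\varphi u^3=-\frac{5K}{24},\\
 \int\varphi\mu\omega=\frac{MK^2}{6}-\frac K8+\frac I{12}.
\end{gathered}
\end{equation}
Therefore
\begin{equation}
 D_1=\tfrac29K^3-\tfrac76M,\qquad\E_1=\tfrac23MK^2-\tfrac12K-2M^3+\tfrac13I .
\end{equation}
Both are negative, as anticipated. The combination that matters is
\begin{equation}
 2K\,\frac{d}{d\delta}\log\frac{D}{\E^{1/3}}\bigg|_{\delta=0}
 =D_1-\frac{K}{3M}\,\E_1=\frac{K^2}{6M}+\frac23KM^2-\frac76M-\frac{KI}{9M}.
\end{equation}
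Because $|\omega|\le1$, we have $u\le K-|\ell|$, and so $I\le K^5/15$. With the values (\ref{KM}), the first three terms add up to more than $0.0929$, and the last subtracts less than $0.0628$. The derivative is positive. We may thus fix a small $\delta$ for which
\begin{equation}\label{Better}
 \frac{D}{\E^{1/3}}>\frac{2K}{(2M)^{1/3}} .
\end{equation}

\subsection{Back to the black brane}

It remains to turn this solution of (\ref{Limit}) into a quark. Choose $\eta>0$ so small that (\ref{Better}) still holds with $D-2\eta$ in place of $D$. Take the section $\tau=\eta$ of the triangle, and read off $z$ and $\partial_tz$ from (\ref{Rescale}). For small $\varepsilon$, the first line of (\ref{Planar}) determines $\theta_\pm=O(\varepsilon^2)$, and it determines $x$ up to a constant. These are exact initial data for a string. Their extent in $x$ is $O(\varepsilon^3)$, and the half with $\sigma\ge0$ has energy at most $\E(\delta)/\varepsilon^3$.

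To attach the string to the horizon, turn $\theta_\pm$ smoothly to $\pm\pi/2$ over one more unit of energy, and then keep them fixed. This adds a static vertical tail. It costs energy $O(1/\varepsilon)$ and changes $x$ by $O(\varepsilon^2)$. Finally, translate the string so that its foremost point is at $x=0$.

The evolution of these data is smooth for all time. Indeed $|\partial_\sigma(1/z)|\le1$, so $z$ is bounded away from zero, and the $\partial_\sigma\theta_\pm$ obey linear transport equations with bounded coefficients.

The past of the point $(\tau,\sigma)=(D-\eta,0)$, cut off at $\tau=\eta$, is a compact set on which $u>0$ and which the tail cannot influence. Smooth solutions of a hyperbolic system in one space dimension depend continuously on its coefficients and data on such a set \cite{CH}. So the exact solution converges there to the tilted one as $\varepsilon\to0$. In particular the endpoint has $\partial_tx=1-O(\varepsilon^4)$ for a time $(D-2\eta)/\varepsilon$.

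For every small $\varepsilon$ we have thus found a quark that travels a distance $(D-2\eta+o(1))/\varepsilon$ with energy at most $(\E(\delta)+o(1))/\varepsilon^3$. By (\ref{Better}), $C_->C_{\rm shoot}$, which completes the proof of (\ref{Main}). Doubling these strings gives the corresponding statement for gluons.

\section{Concluding remarks}
\label{CONCLUDE}

The $E^{1/3}$ law for the maximal stopping distance holds over the whole space of classical strings dual to quarks and gluons. Short-distance structure, motion on the sphere and energy hidden near the horizon cannot change the exponent, and together they can improve on the shooting string by less than seven percent. Some improvement is possible, because the best string does not keep all of its energy at the endpoint.

The result has limits. It concerns classical probe strings in an infinite static plasma, and it says nothing about typical jets, which may stop much sooner \cite{AV}. The subleading terms in (\ref{Upper}) were not optimized and are too large for the bound to be useful at collider energies.

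The natural next step is to close the gap in (\ref{Main}). On the lower side, this means optimizing the profile $h(\sigma)$ in (\ref{Data}) beyond first order. The identity (\ref{Identity}) uses only that the metric is static, so it should also be useful for non-conformal plasmas.

\end{document}
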